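\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{The cobordism group of words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that Turaev's cobordism group of nanowords over any alphabet with involution is a free product of the groups of the orbits and of cyclic groups. For fixed-point-free involutions we classify nanowords up to cobordism. For all involutions we determine which words are slice.
\end{abstract}
\maketitle

\section{Introduction}

A closed curve on a surface is recorded by its Gauss word, in which every letter appears twice. Turaev \cite{T2} made such words the objects of a theory of their own. He fixes an alphabet $\alpha$ with involution $\tau$, labels the letters by elements of $\alpha$, and calls the result a nanoword. Every ordinary word in $\alpha$ determines a nanoword. In \cite{T3} he defines cobordism of nanowords and poses the problem of computing the group $\N_c(\alpha)$ of cobordism classes.

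Earlier work approaches this problem through invariants. The homomorphisms of \cite{T3} show that $\N_c(\alpha)$ is often non-abelian or infinitely generated. Two letters exchanged by $\tau$ correspond to curves on surfaces. Obstructions to sliceness of curves are due to Carter \cite{Ca} and Turaev \cite{T1}, and Chen \cite{Che} has found algebraically slice curves that are not slice. The one-letter alphabet corresponds to free knots, whose cobordism is studied by means of parity in \cite{Ma}, \cite{FM}. These methods do not determine the group.

We describe the group itself. For every $(\alpha,\tau)$, it is the free product of the groups of the orbits of $\tau$ and of cyclic groups (Theorem \ref{A}). For every fixed-point-free $\tau$ we solve Turaev's problem completely (Theorem \ref{B}): the shortest nanoword in a cobordism class is unique up to homotopy, the group is free on the prime nanowords taken up to inversion, and cobordism is decidable. Sliceness of ordinary words is decidable for all $\tau$, and for $\tau=\mathrm{id}$ it can be read off the word at once (Theorem \ref{C}). We do not compute the group of the one-letter alphabet, which occurs as a free factor once for each fixed point of $\tau$.

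The proofs rest on a description of cobordism by systems of curves on a disk. These are labelled versions of the double decker sets of \cite{CS} and of the spanning disks of \cite{Ma}. The idea of splitting a nanoword according to the orbits of $\tau$, and of deleting the letters of one piece, comes from Gibson's work on homotopy \cite{Gi}. Our use of compressions is modelled on the cobordism theory of surface automorphisms \cite{Bo}, \cite{CL}, and the uniqueness of shortest nanowords is in the spirit of Kuperberg's theorem \cite{Ku}.

The theorems are stated in Sect.\ 2. Sect.\ 3 and 4 introduce diagrams and syllables. Sect.\ 5 and 6 treat the free product and slice words. Three-manifolds enter in an essential way only in Sect.\ 7 and 8, where we finish the proof of Theorem \ref{B}.

\section{Nanowords and the main theorems}

\subsection{Nanowords}\label{defs}
We recall the definitions of \cite{T2}, \cite{T3}. A {\it nanoword} over $\alpha$ is a finite sequence of letters in which every letter $A$ has two entries and carries an element $|A|\in\alpha$. The names of the letters are immaterial. The two entries of $A$ are {\it partners}. We give the first one the {\it label} $|A|$ and the second one the label $\tau(|A|)$. A {\it nanophrase} is a nanoword cut into consecutive, possibly empty, words. The product of nanowords is their concatenation with disjoint letters. The nanoword $w^-$ is $w$ read backwards, with the same $|A|$.

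{\it Homotopy} is generated by the moves
\begin{gather*}
xAAy\mapsto xy,\qquad xAByBAz\mapsto xyz\quad (|B|=\tau(|A|)),\\
xAByACzBCt\mapsto xBAyCAzCBt\quad (|A|=|B|=|C|).
\end{gather*}
By \cite[Lemmas 3.2.1, 3.2.2]{T2}, all oriented versions of the Reidemeister moves on curves, with the signs $+,-$ replaced by $a,\tau(a)\in\alpha$, are homotopies.

Let $w=x_1v_1\cdots x_kv_kx_{k+1}$, where the words $v_r$ have even length and $v_1\cdots v_k$ is a nanoword. Reflect each $v_r$ in its midpoint. If this takes partners to partners and changes every label by $\tau$, then the deletion of all the $v_r$ is a {\it surgery}. This restates \cite[Sect.\ 2.3, 3.1]{T3}. If it holds with $k=1$ and $v_1=w$, then $w$ is {\it symmetric}.

Homotopy and surgery generate {\it cobordism}, denoted $\sim$. A nanoword cobordant to $\emptyset$ is {\it slice}. The cobordism classes form the group $\N_c(\alpha)$, in which $w^-$ is inverse to $w$. For every orbit $\beta$ of $\tau$, the group $\N_c(\beta)$ is a subgroup of $\N_c(\alpha)$, see \cite[Sect.\ 3.4]{T3}.

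\subsection{Statements}

\begin{theor}\label{A}
For any $(\alpha,\tau)$, the group $\N_c(\alpha)$ is the free product of the subgroups $\N_c(\beta)$, where $\beta$ runs over the orbits of $\tau$, of a free group, and of a possibly empty family of groups of order $2$. The free group has infinite rank if $\tau$ has at least two orbits.
\end{theor}

A nanoword is {\it minimal} if no shorter nanoword is cobordant to it. A non-empty minimal nanoword is {\it prime} if it is not a product of two non-empty nanowords.

\begin{theor}\label{B}
Suppose that $\tau$ has no fixed points.

(i) Cobordant minimal nanowords are homotopic.

(ii) No prime nanoword $w$ is cobordant to $w^-$. The group $\N_c(\alpha)$ is free, and one obtains a basis by choosing one from each pair of mutually inverse classes of prime nanowords. A product of prime nanowords is minimal unless two consecutive factors have mutually inverse classes.

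(iii) There is an algorithm deciding whether two nanowords are cobordant.
\end{theor}

By (iii), a minimal representative of a class can be found by a finite search. Its prime factors give the normal form of the class, and half its length is the length norm of \cite{T3}. For $\alpha\ne\emptyset$ the basis is infinite by \cite[Theorem 8.1.1]{T3}.

Now let $W$ be an ordinary word in $\alpha$. If $a\in\alpha$ occurs $m$ times in $W$, replace its $i$-th occurrence by the {\it strand}
$$A_{1,i}\cdots A_{i-1,i}\,A_{i,i+1}\cdots A_{i,m},\qquad |A_{i,j}|=a .$$
Doing this for all $a$ gives a nanoword $W^d$, the desingularization of \cite{T2}. The word $W$ is {\it slice} if $W^d$ is. The {\it chords} of $W$ join the $i$-th and the $(m+1-i)$-th occurrences of each letter, for $i\le m/2$. Two chords are {\it linked} if their ends alternate.

\begin{theor}\label{C}
(i) Suppose that no two distinct letters of $W$ are exchanged by $\tau$, as is the case for $\tau=\mathrm{id}$. Then $W$ is slice if and only if no two of its chords are linked.

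(ii) For any $\tau$, there is an algorithm deciding whether a word is slice.
\end{theor}

\subsection{Proof of Theorem \ref{B}(ii) (modulo two lemmas)}
The following lemmas are proven in Sect.\ 8. In both, $\tau$ has no fixed points.

\begin{lemma}\label{tripod}
If $u,v,w$ are minimal and $uv\sim w$, then they split as products of nanowords $u=u_1u_2$, $v=v_1v_2$, $w=w_1w_2$ with $u_1\sim w_1$, $u_2\sim v_1^-$, $v_2\sim w_2$.
\end{lemma}

\begin{lemma}\label{torsion}
If $w\sim w^-$, then $w$ is slice.
\end{lemma}

If a product of nanowords is minimal, then so are its factors. Hence the primes generate $\N_c(\alpha)$. Also, the cobordant factors in Lemma \ref{tripod} have equal lengths, so $uv$ is minimal if and only if $u_2=v_1=\emptyset$. In that case $w=w_1w_2$ with $w_1\sim u$ and $w_2\sim v$. Thus a minimal nanoword cobordant to a prime one is prime.

Let $p_1,\dots,p_n$ be primes with $p_i\not\sim p_{i+1}^-$ for all $i$. We show by induction that their product is minimal. Apply Lemma \ref{tripod} to $u=p_1\cdots p_{n-1}$ and $v=p_n$. If $uv$ is not minimal, then $v_1=p_n$. So $u_2\sim p_n^-$ is prime, and therefore $u_2=p_{n-1}$, a contradiction. In particular $p_1\cdots p_n$ is not slice for $n\geq 1$. Together with Lemma \ref{torsion}, this proves (ii).

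\section{Diagrams}

In Sect.\ 3 -- 6 the involution $\tau$ is arbitrary.

\subsection{Definition}\label{diag}
Let $f$ be a generic proper map of a compact oriented surface $F$ to an oriented 3-manifold. The closure $L$ of $\{(x,y)\mid x\ne y,\ f(x)=f(y)\}$ is a 1-manifold, immersed in $F$ by the first projection. It has an involution $j(x,y)=(y,x)$, whose fixed points are the branch points. Label an orientation of $L$ by $+$ if $f$ sends it to the vector product of the positive normals at $x$ and $y$, and by $-$ otherwise. We axiomatize these data.

A {\it diagram} over $\alpha$ on $F$ consists of a compact 1-manifold $L$, a generic proper immersion $L\to F$, and an involution $j$ of $L$ with finitely many fixed points. The components of $L$ are called {\it curves}, the double points of the immersion are {\it crossings}, and $j(l)$ is the {\it partner} of $l$. Every oriented curve has a label in $\alpha$, which changes by $\tau$ when the orientation is reversed and also when $j$ is applied. Finally, the crossings are grouped in {\it triples}. Near each triple the diagram must be that of three oriented coordinate planes in $\mathbb R^3$, with $+,-$ replaced by $a,\tau(a)$ for some $a\in\alpha$.

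The points of $\partial L$ are paired by $j$, and we label them by orienting $L$ inwards. So they can be read along $\partial F$ as the entries of a nanoword. Nanophrases $(p_1|\cdots|p_k)$ and $(q_1|\cdots|q_k)$ are {\it concordant} if there is a diagram on $k$ rectangles, missing their vertical sides, whose bottoms read $p_1,\dots,p_k$ and whose tops read $q_1,\dots,q_k$. Here both are read from left to right with $L$ oriented upwards. Concordance is an equivalence relation. A concordance from a nanoword $w$ to a nanoword $v$ is the same as a diagram on a disk with boundary $wv^-$.

Let $E\subset F$ be a subsurface whose frontier misses $L$. To {\it erase} $E$ is to remove all curves $l$ such that $l$ or $j(l)$ lies in $E$. The result is a diagram, because a crossing survives exactly when no crossing of its triple lies in $E$.

\subsection{Cobordism and concordance}

\begin{theor}\label{conc}
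Two nanowords are cobordant if and only if they are concordant.
\end{theor}

\begin{proof}
The first two homotopy moves are surgeries. For a surgery, join the symmetric entries of each $v_r$ by nested arcs. For the third move, take the trace of a Reidemeister move, which has one triple. In both cases use vertical arcs for the other entries. So cobordant nanowords are concordant.

Conversely, consider a concordance from $w$ to $w'$. A {\it slit} is an embedded arc running from the bottom to an interior point of the rectangle, in general position with respect to the diagram. Suppose that a family of disjoint slits meets $L$ in a $j$-invariant set. Removing thin neighborhoods of the slits gives a new rectangle with a diagram. Each intersection point yields two entries on opposite sides of a slit, with labels differing by $\tau$. So the bottom word changes by an inverse surgery.

{\it Step 1: removal of the triples.} Pick a triple and an octant of its model. This selects a corner at each of the three crossings. Draw three disjoint slits whose last segments cut off small triangles at these corners. Divide $L$ into edges at the crossings, at the fixed points of $j$, and at a $j$-invariant finite set meeting all circles. Then $j$ permutes the edges and preserves none.

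The complement of the slits and triangles is connected. So we can add, for each edge, a further slit ending near this edge. Prolong these slits by zigzags, each crossing only its own edge, until all edges meet the slits equally often. After reparametrizing $j$ on the edges, the intersection set is $j$-invariant, and the six points nearest to the chosen crossings are paired with each other. Cut along the slits and then push the bottom across the three crossings. The last operation is a third Reidemeister move on the bottom word, and it removes one triple. By induction we may assume that $L$ is embedded.

Discard the circles. The arcs joining bottom to top define the same nanoword $x$ inside $w$ and inside $w'$. By symmetry it suffices to prove $w\sim x$. Call an arc with both ends on the bottom a {\it cap}. Its {\it children} are the caps immediately under it, and a {\it leaf} is a cap without children. If no cap has more than one child, then $w\mapsto x$ is a surgery. We achieve this by cutting caps at partner points, using slits that meet $L$ once. There are two ways to cut a cap.

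(a) A slit from below replaces it by two caps side by side. The children can be divided between them at any prescribed place.

(b) For a leaf, a slit from above, starting next to one of its ends, replaces it by two nested caps. The inner one is the half containing that end.

{\it Step 2: a leaf in each pair.} If $j(l)\ne l$, cut $l$ into $l_1,l_2$ and $j(l)$ into $j(l_1),j(l_2)$ by (a), putting the children under $l_1$ and $j(l_2)$, respectively. Then $l_2$ and $j(l_1)$ are leaves. If $j(l)=l$, cut $l$ at two partner points by (a), putting the children under the first piece. After all the original caps are treated, every set $\{l,j(l)\}$ contains a leaf. Mark one leaf in each such set.

{\it Step 3: removal of branching.} Treat the unmarked caps from the innermost outwards. Let $l$ have $r\geq 2$ children. Cut $l$ by (a) after its first child. Cut the leaf $j(l)$ by (b), so that the inner half is the partner of the piece covering the other $r-1$ children. Repeat with this piece. In the end $l$ is replaced by $r$ caps with one child each, and $j(l)$ by a nested chain. The only other cap to gain children is the parent of $l$, which is unmarked and not yet treated. So the process ends with at most one child under each cap.
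\end{proof}

\section{Syllables}

\subsection{Blocks}
The {\it color} of an entry or of a curve is the $\tau$-orbit of its label. The curves through a triple have the same color. The {\it syllables} of a nanoword $w$ are its maximal segments of one color. Let $\nu(w)$ be their number, and let $w_\beta$ be the nanophrase formed by the syllables of color $\beta$. Replacing $w_\beta$ by a concordant nanophrase preserves the cobordism class of $w$, as one sees by placing rectangles side by side. So if $w$ is minimal, then each $w_\beta$ is {\it minimal}, that is, shortest in its concordance class.

Consider a diagram on a disk whose boundary is divided into sides, each carrying a nanoword. Take the union of the curves and of the boundary segments spanned by the syllables. Each of its components has one color. Take regular neighborhoods of the components meeting the boundary and fill in their holes. We obtain disjoint disks, the {\it blocks}. For each color $\beta$, erase the complement of the $\beta$-blocks from the diagram formed by the curves of color $\beta$. This removes only circles. Thus we always assume that every curve lies in a block of its own color. Conversely, pairwise unlinked sets of syllables can be spanned by disjoint disks. Theorem \ref{conc} therefore gives the following.

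\begin{lemma}\label{partition}
A nanoword is slice if and only if its syllables can be divided into pairwise unlinked classes, each of one color, so that for every color the cyclic words formed by the classes bound a diagram on a union of disks.
\end{lemma}

\subsection{Triangles}
Call $w$ {\it reduced} if it is not cobordant to a nanoword obtained from it by deleting a set of letters that includes all letters of some syllable. Minimal nanowords are reduced. So are those that minimize $\nu$ in their cobordism class.

\begin{lemma}\label{blocks}
Let $u,v,w$ be reduced, and consider a diagram on a triangle with boundary $uvw^-$. There are $i,r,k\ge0$ and $\delta\in\{0,1\}$ such that the blocks are as follows. The first $i$ syllables of $u$ are joined to the first $i$ of $w$, the last $r$ of $u$ to the first $r$ of $v$, and the last $k$ of $v$ to the last $k$ of $w$. Each of these blocks contains two syllables. There are $\delta$ further blocks, containing one syllable of each side.
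\end{lemma}

\begin{proof}
Suppose that a block meets only one side, say $u$. Then an arc missing the curves cuts off a disk $E$ which contains this block and meets only this side. Erase $E$. Since the partners of entries of $u$ lie in $u$, the new boundary is $u'vw^-$, where $u'$ has lost all letters of a syllable. By Theorem \ref{conc}, $u'\sim u$, a contradiction.

No block contains two syllables of one side. Otherwise a syllable of another color would lie between them, and its block would meet only this side. The lemma follows because the blocks are disjoint.
\end{proof}

We speak of rectangular blocks of types $uw$, $uv$, $vw$ and of the triangular block. The case $v=\emptyset$ gives the next lemma.

\begin{lemma}\label{normal}
Cobordant reduced nanowords $u,w$ have the same sequence of colors of syllables, and $u_\beta$ is concordant to $w_\beta$ for every $\beta$.
\end{lemma}

\section{Proof of Theorem \ref{A}}

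\subsection{A tree}
Set $G=\N_c(\alpha)$. For $g\in G$, let $\nu(g)$ be the number of syllables of a reduced representative, and put
$$(g\cdot h)=\nu(g)+\nu(h)-\nu(g^{-1}h).$$
If $u,w$ in Lemma \ref{blocks} represent $g,h$, then $(g\cdot h)=2i+\delta$.

\begin{lemma}\label{lyndon}
For all $g,h,h'\in G$ we have $(g\cdot h')\ge\min\{(g\cdot h),(h\cdot h')\}$.
\end{lemma}

\begin{proof}
Write the minimum as $2i+\delta$ with $\delta\in\{0,1\}$. Let $u,w,w'$ be reduced representatives of $g,h,h'$. Glue triangles with reduced sides and boundaries $uvw^-$ and $wv'(w')^-$ along $w$. In the resulting disk, an arc missing the curves cuts off the first $i$ syllables of $u$ and of $w'$. Erase this corner. We obtain $g^{-1}h'=u_0^{-1}w'_0$, where $u_0,w'_0$ arise from $u,w'$ by deleting letters, among them all those of the first $i$ syllables. If $\delta=1$, then the $(i+1)$-st syllables of $u,w,w'$ have the same color. Hence $\nu(g^{-1}h')\le\nu(g)+\nu(h')-2i-\delta$.
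\end{proof}

Thus $2\nu$ is a Lyndon length function with integral products $(g\cdot h)$. By Chiswell's theorem \cite{Chi}, $G$ acts on a simplicial tree $T$ with a vertex $p$ such that $d(p,gp)=2\nu(g)$ and $T$ is the union of the segments $[p,gp]$. These distances are even, so no edge is inverted. The stabilizer of $p$ is trivial.

\subsection{The vertices}
We have $(g\cdot h)\ge1$ exactly when $g$ and $h$ begin with the same color. So the neighbor of $p$ on $[p,gp]$ depends only on the first color $\beta$ of $g$, and it determines $\beta$. Denote it by $q_\beta$. If no element begins with $\beta$, then $\N_c(\beta)=1$ and we ignore $\beta$.

A non-trivial $x\in\N_c(\beta)$ maps $[p,x^{-1}p]$ onto $[xp,p]$, so it fixes their common midpoint $q_\beta$. Conversely, if $gq_{\beta'}=q_\beta$ and $g\ne1$, then $q_\beta$ is the midpoint of the segment $[p,gp]$ of length 2. Hence $g\in\N_c(\beta)$ and $\beta'=\beta$. Thus $p$ and the $q_\beta$ lie in distinct orbits, and the stabilizer of $q_\beta$ is $\N_c(\beta)$. Call the vertices in these orbits {\it special}.

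\begin{lemma}\label{edges}
The group $\N_c(\beta)$ acts freely on the edges at $q_\beta$.
\end{lemma}

\begin{proof}
Let $x\in\N_c(\beta)$ fix such an edge. If it is $[p,q_\beta]$, then $x=1$. Otherwise it is the second edge of some $[p,gp]$. Then $\nu(xg)=\nu(g)$ and $(g\cdot xg)\ge2$. So if $u$ is a reduced representative of $g$, then $xu$ is reduced, and a rectangular block joins the first syllables of $u$ and $xu$. Erasing its complement gives $s\sim xs$, where $s$ is formed by the letters having both entries in the first syllable of $u$. Hence $x=1$.
\end{proof}

\begin{lemma}\label{branch}
Every non-special vertex has valence $2$.
\end{lemma}

\begin{proof}
A vertex of valence 1 lies in $Gp$. A vertex $z$ of valence at least 3 is, up to translation, the median of $p,gp,hp$ for some $g,h$. Apply Lemma \ref{blocks} with $u,w$ representing $g,h$. Then $d(p,z)=2i+\delta$ and $d(z,gp)=2r+\delta$. Erase the blocks of type $vw$. This does not change $u$. So $u\sim w_0v_0^-$, where $w_0$ lies in the first $i+\delta$ syllables of $w$, and $v_0$ lies in the first $r+\delta$ syllables of $v$. Let $f$ be the class of $w_0$.

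If $\delta=0$, then $d(p,fp)\le2i$ and $d(fp,gp)\le2r$, so $z=fp$. Let $\delta=1$, and let $\beta$ be the color of the triangular block. Either $\nu(f)\le i$, or $f^{-1}$ has $i+1$ syllables and begins with $\beta$. The same alternative holds for $f^{-1}g$, with $r$ in place of $i$. Since $\nu(g)=i+r+1$, the second case occurs at least once, so $q_\beta$ is defined. In all cases $d(p,fq_\beta)\le2i+1$ and $d(fq_\beta,gp)\le2r+1$. Hence $z=fq_\beta$.
\end{proof}

\subsection{The free product}
Every edge lies on a finite path with special ends and non-special interior vertices. By Lemma \ref{branch}, an element fixing the edge fixes this path. It is therefore trivial, by Lemma \ref{edges} and the triviality of the stabilizer of $p$. Consequently the stabilizers of non-special vertices have order at most 2.

Lift a maximal tree of $T/G$ to a subtree of $T$ containing all the edges $[p,q_\beta]$. By the Bass--Serre theorem \cite{Se}, $G$ is the free product of the stabilizers of its vertices and of the free group $\pi_1(T/G)$. This is the required decomposition.

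Suppose now that there are two colors $\beta\neq\beta'$. Let $g_n$ be the class of
$$w_n=A_1\cdots A_{2n}A_1\cdots A_{2n},\qquad n\geq 1,$$
where the $A_i$ are alternately of colors $\beta$ and $\beta'$. The homomorphism $\gamma$ of \cite[Sect.\ 4.1]{T3} multiplies the labels of the entries in a free product of cyclic groups indexed by the colors. Since $\gamma(w_n)$ has $4n$ syllables, $\nu(g_n)=4n$.

Suppose that a special vertex $fp$ or $fq_{\beta''}$ lies strictly between $q_\beta$ and $g_nq_{\beta'}$. The product of reduced representatives of $f$ and $f^{-1}g_n$ then has $4n$ syllables. For some $m$ with $1<m<4n$, no letter of this product occurs both before and after the $m$-th syllable. But the parity of the number of letters shared by two given words of a nanophrase is a concordance invariant, since arcs have two ends. In $w_n$, some two syllables on opposite sides of the $m$-th share exactly one letter. This contradicts Lemma \ref{normal}.

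So the paths $[q_\beta,g_nq_{\beta'}]$ have no special interior vertices. They have different lengths, and their two ends lie in different orbits. Hence they project to paths in $T/G$ with common ends and disjoint interiors, and $\pi_1(T/G)$ has infinite rank. \qed

\section{Slice words}

\subsection{A dihedral obstruction}
Consider a diagram on two disks $I,J$. A curve or an entry is {\it mixed} if its partner lies on the other disk. Paint the complement of the non-mixed curves of $I$ with two shades $s,t$ in checkerboard fashion. Give each mixed entry on $\partial J$ the shade at its partner.

\begin{lemma}\label{dihedral}
The word of shades along $\partial J$ is trivial in $\langle s,t\mid s^2=t^2=1\rangle$.
\end{lemma}

\begin{proof}
Shade all points of the mixed curves of $J$ in the same way. The shade changes only at crossings whose two companions in the triple lie in $I$. These are exactly the crossings of two mixed branches in $J$, and there both branches change shade. So the cyclic order of shades is $s,s,t,t$, and we can smooth the crossing compatibly with the shades. The mixed entries are now joined by disjoint arcs, each of one shade.
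\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{lemma}\label{strands}
Divide the $m$ strands of a letter into pairwise unlinked classes. The resulting cyclic words bound a diagram on a union of disks if and only if every class is invariant under $i\mapsto m+1-i$.
\end{lemma}

\begin{proof}
The concatenation of all the strands is a symmetric nanoword. If the classes are invariant, join its symmetric entries by nested arcs.

Conversely, take two classes $I,J$ and erase the other disks. We may assume that no element of $J$ lies between two elements of $I$. Let $I$ have $n$ elements, and let $J$ have $k_1$ elements before $I$ and $k_2$ after it. The number $n(k_1+k_2)$ of mixed entries on $\partial I$ is even.

Suppose that $n$ is even. Each strand of $I$ consists of $k_1$ mixed entries, $n-1$ non-mixed ones, and $k_2$ mixed ones. So the word of Lemma \ref{dihedral} is $(st)^{nk_1/2}(ts)^{nk_2/2}$, and $k_1=k_2$.

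Suppose that $k_1+k_2$ is even, and paint $J$ instead. The mixed entries of the $r$-th strand of $J$ are consecutive. Within the strand they are preceded by $k_1-1$ non-mixed entries if $r\le k_1$, and by $k_1$ otherwise. Each strand has an odd number of non-mixed entries. So the shade alternates with $r$, except between $r=k_1$ and $r=k_1+1$. The word along $\partial I$ is therefore $(st)^{\pm n(k_1-k_2)/2}$, and again $k_1=k_2$.

Thus of any two classes one lies exactly in the middle of the other. This makes all classes invariant.
\end{proof}

Under the hypothesis of Theorem \ref{C}(i), each color of $W^d$ comes from a single letter. If $W$ is slice, then by Lemmas \ref{partition} and \ref{strands} the ends of each chord lie in one class. So chords of different letters are unlinked, while chords of one letter are nested. If the chords are unlinked, then the arcs from the first paragraph of the last proof can be drawn disjointly for all letters. They form a diagram with boundary $W^d$. This proves (i).

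For (ii), run through the finitely many partitions in Lemma \ref{partition}. Test the one-element colors by Lemma \ref{strands} and the two-element colors by Lemma \ref{algo} below. \qed

\section{Nanophrases and 3-manifolds}

In this section the alphabet is $\alpha_0=\{+,-\}$, with $\tau$ exchanging $+$ and $-$.

\subsection{Curves on surfaces}
A generic family of arcs or closed curves on an oriented surface has Gauss words, whose entries are the preimages of the double points. An entry has label $+$ if its tangent vector and that of its partner form a positive frame.

Every nanophrase with $k$ words arises from arcs $\gamma_1,\dots,\gamma_k$ on a compact oriented surface $S$, possibly disconnected, with the following properties. There are $2k$ boundary circles, each containing one endpoint, and the complement of the arcs and of $\partial S$ consists of open disks. To construct $S$, thicken the graph of the nanophrase as in \cite[Sect.\ 12.1]{T3}, cap off the boundary, and remove small disks around the endpoints. We call $(S,\gamma)$ the {\it realization} of the nanophrase.

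We orient boundaries of 3-manifolds so that a positive frame followed by the inward normal is positive.

\begin{lemma}\label{thick}
The Gauss words of generic closed curves on a closed oriented surface $\Sigma$ bound a diagram on a union of disks if and only if there is a compact oriented 3-manifold $M$ with $\Sigma\subset\partial M$ in which all the curves are null-homotopic.
\end{lemma}

\begin{proof}
This is a standard construction, cf.\ \cite{Ca}. Given $M$, put the null-homotopies in general position.

Conversely, let $N$ be a regular neighborhood of the curves of a diagram on $F$. Thicken each triple and each fixed point of $j$ to a ball containing three coordinate planes or a Whitney umbrella. Thicken the remaining pairs of arcs and circles of $L$ to cylinders and solid tori containing two transverse bands. Orient these pieces so that the labels are as in Sect.\ \ref{diag}. The axioms of a diagram make these orientations agree. We get a generic map of $N$ to an oriented 3-manifold, embedding the frontier of $N$ in its boundary. Attach $\overline{F-N}\times[-1,1]$ along this frontier. The new boundary contains a copy of a regular neighborhood of the given curves in $\Sigma$. Attach $\Sigma\times[0,1]$ along this neighborhood in $\Sigma\times1$.
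\end{proof}

Let $\widetilde M$ be the union of the universal covers of the components of $M$. All lifts below are lifts to $\widetilde M$, and a {\it sheet} over $S\subset\partial M$ is a component of the preimage of $S$. We use the following standard fact.

\smallskip
$(\ast)$ Two closed curves on the boundary of a simply connected oriented 3-manifold have intersection number zero.

\subsection{Minimal nanophrases}

\begin{lemma}\label{key}
Let $(S,\gamma)$ be the realization of a minimal nanophrase $P$. Suppose that $S\subset\partial M$ for a compact oriented $M$, and that each $\gamma_i$ is homotopic in $M$, with fixed ends, to a path in $\partial M-\Int S$. Then

(i) the lifts of the $\gamma_i$ are embedded, and two distinct lifts cross at most once;

(ii) the sheets over $S$ are simply connected.
\end{lemma}

\begin{proof}
(i) Start with a collar $C=S\times[0,1]$ of $S$ such that $\partial S\times[0,1]\subset\partial M$. Set $M'=\overline{M-C}$ and $S'=C\cap M'$. As long as $S'$ is not $\pi_1$-injective in $M'$, the loop theorem gives a compressing disk, and we move its neighborhood from $M'$ to $C$. This process stops. The manifold $C$ is $S'\times[0,1]$ with 1-handles attached, so $S'$ is now $\pi_1$-injective on both sides. Hence the components of the preimages of $C$, $M'$, $S'$ in $\widetilde M$ are simply connected, and they are arranged in trees.

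Prolong the $\gamma_i$ vertically to $\partial S'$. The ends of a lift of $\gamma_i$ lie in one component over $C$. By hypothesis they also lie in one component over $M'$. So they lie in the unique component over $S'$ shared by these two. Therefore $\gamma_i$ is homotopic in $C$ to a path $\gamma'_i$ in $S'$.

A component of $S'$ containing such a path has at least two boundary circles. It thus has a flat or hyperbolic metric with geodesic boundary. Take the $\gamma'_i$ to be small generic perturbations of geodesics. Their lifts are embedded and cross pairwise at most once. Their nanophrase $P'$ is concordant to $P$, by Lemma \ref{thick} applied to $\partial C$.

Each double point of $\gamma'$ determines an orbit of pairs of lifts under the covering group. Different double points give different orbits. Each of these pairs has trivial stabilizer, since it has a unique crossing over $S'$. By $(\ast)$, applied over $C$, the corresponding lifts of $\gamma$ cross an odd number of times. So each orbit accounts for an odd number of double points of $\gamma$. But $\gamma$ has no more double points than $\gamma'$. Hence each of these numbers is 1, and there are no other double points. This proves (i).

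(ii) Suppose that some sheet contains an essential loop. Choose a generic one, $\lambda$, with the least number $n$ of intersections with the lifts. Since the complementary regions are disks, $n>0$. Each lift can be closed up in $\partial\widetilde M$ outside the interiors of the sheets. By $(\ast)$, it has intersection number zero with every loop in the interior of a sheet.

So $\lambda$ has subarcs with two distinct ends on one lift. Among them choose $\lambda_0$ with the least number $m$ of interior intersections with the lifts. Then $2m+2\le n$. Let $\widetilde\gamma$ be the lift containing the ends of $\lambda_0$, and let $\sigma\subset\widetilde\gamma$ be the segment between them. The interior of $\lambda_0$ misses $\widetilde\gamma$ and meets each other lift at most once. Since $\lambda_0\cup\sigma$ has intersection number zero with $\widetilde\gamma$, the arc $\lambda_0$ leaves and returns on the same side of $\widetilde\gamma$.

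Every other lift meets $\lambda_0\cup\sigma$ an even number of times, and by (i) it meets $\sigma$ at most once. So $\sigma$ contains exactly $m$ crossings. Pushing $\sigma$ to the appropriate sides, we obtain loops $\lambda_0\cup\sigma$ and $(\lambda-\lambda_0)\cup\sigma$ with $2m$ and $n-2$ intersections. One of them is essential, contrary to the choice of $\lambda$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Let $(S,\gamma)$ and $(S',\gamma')$ be the realizations of concordant minimal nanophrases. There is an orientation preserving homeomorphism $h:S\to S'$ such that each $h(\gamma_i)$ is homotopic to $\gamma'_i$ with fixed ends.
\end{lemma}

\begin{proof}
Glue $S$ to $-S'$ along the boundary, matching the endpoints. By Lemma \ref{thick}, the closed curves $\gamma_i(\gamma'_i)^{-1}$ are null-homotopic in some $M$. Lemma \ref{key} applies to $S$, and to $S'$ after reversing the orientation of $M$. By its part (i) and $(\ast)$, two lifted closed curves cross over $S$ if and only if they cross over $S'$.

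In a sheet, the lifted arcs and the boundary lines form a connected graph, since its complementary regions are disks. So two lifted curves pass through the same sheet over $S$ exactly when they are joined by a chain of lifts in which consecutive ones cross or meet a common boundary line. The same criterion holds over $S'$. Thus each sheet $U$ over $S$ corresponds to a sheet $U'$ over $S'$ with the same boundary, and hence with the same stabilizer.

Both sheets are contractible, so the identity of $\partial U$ extends to an equivariant map $U\to U'$. This gives a homotopy equivalence $S\to S'$ which is the identity on the boundary. Such a map is homotopic, relative to the boundary, to a homeomorphism \cite[Theorem 13.1]{He}. Corresponding lifts of $h(\gamma_i)$ and $\gamma'_i$ have the same ends in $U'$, so these arcs are homotopic.
\end{proof}

\section{End of the proof of Theorem \ref{B}}

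Now $\tau$ has no fixed points, and we identify each color with $\alpha_0$.

\subsection{Proof of (i)}
Let $w,w'$ be minimal and cobordant. By Lemmas \ref{normal} and \ref{unique}, they have the same sequence of colors, and $w_\beta,w'_\beta$ come from homotopic families of arcs. A generic homotopy consists of Reidemeister moves. Performing these inside the syllables, one color at a time, transforms $w$ into $w'$. \qed

\subsection{Proof of Lemma \ref{tripod}}
Take a diagram with boundary $uvw^-$ and with blocks as in Lemma \ref{blocks}. Fix a color $\beta$, and let $S_u,S_v,S_w$ be the realizations of $u_\beta,v_\beta,(w^-)_\beta$. Each frontier arc of a $\beta$-block joins ends of two syllables. Glue the corresponding boundary circles. We obtain a closed oriented surface with one closed curve for each $\beta$-block. By Lemma \ref{thick}, these curves bound generic disks in some $M$. We replace the diagram on the $\beta$-blocks by that of these disks. Lemma \ref{key} applies to each of $S_u,S_v,S_w$.

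The boundaries of two distinct lifted disks cross at most once over each of the three surfaces, and an even number of times in all. So if they cross, they do so over exactly two of the surfaces. This gives each letter of color $\beta$ a {\it type} $uv$, $uw$, or $vw$. An entry in a rectangular block has the type of the block.

\smallskip
{\it Claim 1. Two lifts whose boundaries cross cannot share three sheets.}

Otherwise they are lifts $D,gD$ of the triangular block, and $g\ne1$ preserves their sheets $U,V,W$. We may assume that they cross in $U$. Let $x\in U\cap W$ and $y\in U\cap V$ be the ends of the side of $D$ in $U$. Compactify the universal cover $U$ to a closed disk. On its boundary circle, $g$ has two fixed points and moves all other points from one towards the other.

The pairs $\{x,y\}$ and $\{gx,gy\}$ are linked, since the sides cross once. So $x$ and $y$ lie on the same arc between the fixed points. Then $\{x,gx\}$ is linked with $\{g^ny,g^{n+1}y\}$ for some $n$. Join the first pair by a path in $U$ and a path in $W$. Join the second pair by a path in $U$ and a path in $V$. The two closed curves cross an odd number of times, contradicting $(\ast)$.

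\smallskip
{\it Claim 2. In $u$, the entries of type $uw$ precede those of type $uv$.}

Only the syllable of the triangular block needs attention. Let $D$ be a lift of this block. Suppose that its $u$-side meets first a lift $D'$, with type $uv$, and then a lift $D''$, with type $uw$. The two pairs of crossing points are linked on $\partial D$. So the 1-manifolds cut on $D$ by $D'$ and $D''$ meet an odd number of times. In other words, $D,D',D''$ have an odd number of common triple points.

Count these points on $D'$. If the 1-manifold cut on $D'$ by $D''$ were closed, their number would be even. So $\partial D'$ and $\partial D''$ cross, and hence they share a sheet over $S_v$ or over $S_w$. In the first case $D''$ shares three sheets with $D$, and in the second case $D'$ does. This contradicts Claim 1.

\smallskip
Partners have the same type. So Claim 2 and its analogues for $v,w$ give splittings $u=u_1u_2$, $v=v_1v_2$, $w=w_1w_2$ into nanowords. Here $u_1,w_1$ have type $uw$, the words $u_2,v_1$ have type $uv$, and $v_2,w_2$ have type $vw$.

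Among the lifts having both a $u$-side and a $w$-side, call two equivalent if they share their sheets over $S_u$ and over $S_w$. Retain only the curves of the diagram along which equivalent, possibly equal, lifts meet. By transitivity, if two of the three double lines at a triple point are retained, then so is the third. So we obtain a diagram. By Claim 1, the retained letters are exactly those of type $uw$. Doing this for all colors gives $u_1\sim w_1$. The other two relations are proven in the same way. \qed

\subsection{Proof of Lemma \ref{torsion}}
We may assume that $w$ is minimal. By Lemma \ref{normal}, its sequence of colors is a palindrome. Let $(S,\gamma_1,\dots,\gamma_k)$ be the realization of $w_\beta$. The realization of $(w^-)_\beta$ is $-S$ with the arcs $\gamma_k^{-1},\dots,\gamma_1^{-1}$. So Lemma \ref{unique} gives an orientation reversing homeomorphism $h$ of $S$ with $h(\gamma_i)$ homotopic to $\gamma_{k+1-i}^{-1}$.

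By Lemma \ref{key} for $M=S\times[0,1]$, the lifts to the universal cover of a component of $S$ are embedded, and two of them cross exactly when their ends are linked. In particular no component is an annulus, since every arc passes through a double point.

We claim that $h^2$ is homotopic to the identity. It fixes all the endpoints and the homotopy classes of all the arcs. Lift it to a homeomorphism $H$ of the universal cover of a component, fixing the ends of one lifted arc. The map $H$ preserves the cyclic order of the lifted endpoints. So if it fixes the ends of a lift, then it fixes all endpoints on the same two boundary lines. It also fixes the ends of the finitely many lifts crossing this one. By connectedness, $H$ fixes all the endpoints. Hence it commutes with the covering transformations, which proves the claim.

By the Nielsen realization theorem \cite{Ke}, $\Int S$ has a complete hyperbolic metric of finite area in which $h$ is isotopic to an isometric involution. (For two components exchanged by $h$, transport a metric from one to the other.) Replace the arcs by geodesics joining the cusps. The involution maps the $i$-th geodesic to the reversed $(k+1-i)$-th, so none of them lies in the fixed set.

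The multiple points can be resolved equivariantly. Away from the fixed set this is clear. At a fixed point, the branches form symmetric pairs, apart from at most one branch orthogonal to the fixed line. Slide the pairs along this line by small generic amounts.

Since each cusp contains only one end of an arc, all this changes $w_\beta$ by Reidemeister moves. The involution now reflects the nanophrase, takes partners to partners, and reverses all labels. Doing this for every color, we obtain a symmetric nanoword homotopic to $w$. So $w$ is slice. \qed

\subsection{Proof of (iii)}
We have $u\sim w$ exactly when $uw^-$ is slice. By Lemma \ref{partition}, it remains to prove the following.

\begin{lemma}\label{algo}
One can decide whether given cyclic Gauss words over $\alpha_0$ bound a diagram on a union of disks.
\end{lemma}

\begin{proof}
Realize the words by curves on a closed surface $\Sigma$. We must decide whether there is a manifold $M$ as in Lemma \ref{thick}. We use the loop theorem in the following form \cite[Theorem 4.10]{He}. If a generic loop on the boundary of a 3-manifold is essential there and null-homotopic in the manifold, then some essential simple loop bounds an embedded disk and lies in the given loop outside small neighborhoods of its double points. Up to isotopy there are finitely many candidates for this simple loop, and they can be listed.

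Let $C$ be $\Sigma\times[0,1]$ with 2-handles attached along $\Sigma\times1$, initially none, and let $\Sigma'=\partial C-\Sigma\times 0$. We search for $M$ of the form $C\cup_{\Sigma'}M'$. View $C$ as $\Sigma'\times[0,1]$ with 1-handles. Write each curve as a cyclic sequence of passages through the 1-handles and of paths in $\Sigma'$. Cancel consecutive opposite passages through a handle whenever the loop between them is null-homotopic in $\Sigma'$. If all the curves become trivial, then $M=C$ will do.

Otherwise take a curve that remains non-trivial. Suppose that it is null-homotopic in some $C\cup M'$. By the normal form theorem for free products, one of its finitely many paths is a loop that is essential in $\Sigma'$ and null-homotopic in $M'$. So we can list finitely many essential simple loops on $\Sigma'$, independently of $M'$, one of which bounds a disk in $M'$. For each of them, attach a 2-handle to $C$ and repeat the procedure. The number of successive essential compressions is bounded in terms of $\Sigma$. So the search is finite, and it succeeds if and only if $M$ exists.
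\end{proof}

\section{Further directions and open problems}

1. Compute $\N_c$ for the one-letter alphabet. Its diagrams need not thicken to 3-manifolds, so the arguments of Sect.\ 7 do not apply.

2. Do factors of order 2 occur in Theorem \ref{A}? By Theorem \ref{B}, this requires a fixed point of $\tau$.

3. Extend Theorem \ref{C} to a classification of words for $\tau=\mathrm{id}$. For instance, is $a^3ba^3b$ cobordant to $abab$?

4. Express the bridge norm of \cite{T3} in terms of the basis of Theorem \ref{B}.

\end{document}
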